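\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator*{\as}{as}
\DeclareMathOperator*{\fun}{fun}
\DeclareMathOperator*{\mat}{mat}
\DeclareMathOperator*{\diag}{diag}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\scl}{\mathrm{sc}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M^u}
\newcommand{\fN}{\mathfrak N^u}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
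\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sB}{\mathsf B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\asadj}{\dashv_{as}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Asymptotic adjunction without scalability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Makeev proved that the functor of continuous functions on a scalable pair of metric spaces of bounded coarse geometry has a right asymptotic adjoint, the relative uniform Roe functor. We show that a right asymptotic adjoint exists without any geometric hypothesis, and in fact for tensoring with any separable nuclear $C^*$-algebra. Our main theorem says that the Roe functor is such an adjoint for every uniformly contractible space of bounded coarse geometry which coarsely embeds into Hilbert space, and for products of these spaces with scalable pairs. This is an unsuspended bivariant counterpart of Yu's theorem on the coarse Baum--Connes conjecture. For general pairs the corresponding statement is false: it fails for a uniformly contractible curve in the plane.
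\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The $E$-theory of Connes and Higson \cite{CH} is built from asymptotic homomorphisms. In the language of \cite{GHT}, these are $*$-homomorphisms $A\to\fA^nB$, where
\[
\fA B=C_b([0,\infty),B)/C_0([0,\infty),B).
\]
Write $\K$ for the stabilization functor and $IB=C([0,1],B)$. To each \emph{good} endofunctor $F$ of $C^*$-algebras, Makeev \cite{M1} attaches commutative monoids $[[A,F,B]]$. Their elements are represented by $*$-homomorphisms $A\to F\fA^n\K B$, and homotopies take values in $F\fA^n\K IB$. He also defines \emph{asymptotic adjunction} $L\asadj R$, in which the counit takes values in $\fA\K$ and the triangle identities hold up to homotopy. It implies that $[[LA,\Id,B]]\cong[[A,R,B]]$ for all $A$ and $B$.

Let $\sX$ be a proper metric space and $\sX_0$ a closed subspace, and let $\fC_{\sX,\sX_0}$ be the functor of tensoring with $C_0(\sX,\sX_0)=C_0(\sX\setminus\sX_0)$. The main theorem of \cite{M2} states that
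\begin{equation}\tag{$*$}\label{eq:adj}
\fC_{\sX,\sX_0}\asadj\fN_{X,X_0}
\end{equation}
if $\sX$ has bounded coarse geometry and the pair is \emph{scalable}. Here $\fN_{X,X_0}$ is the relative uniform Roe functor of a discretization. Scalability goes back to the work of Higson and Roe \cite{HR} on the coarse Baum--Connes conjecture. It is a restrictive condition: the universal cover of a finite aspherical complex need not satisfy it (Section~\ref{sub:appl}). On the level of $K$-theory, Yu \cite{Y2} proved the conjecture for all spaces of bounded geometry which coarsely embed into Hilbert space.

In this paper we study what remains of \eqref{eq:adj} without scalability. We prove the following.
\begin{itemize}
\item A right asymptotic adjoint of $\fC_{\sX,\sX_0}$ always exists. More generally, tensoring with a separable nuclear $C^*$-algebra has one (Theorem~\ref{thm:nuclear}). This does not extend to all separable algebras (Proposition~\ref{prop:T}).
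\item The adjunction \eqref{eq:adj} holds, with Makeev's unit, for every pair $(\sX\times\sY,\sX\times\sY_0)$ of bounded coarse geometry in which $\sX$ is uniformly contractible and coarsely embeds into Hilbert space, and $(\sY,\sY_0)$ is scalable (Theorem~\ref{thm:main}). This is our main result. When $\sX$ is a point it is the theorem of \cite{M2}. When $\sY$ is a point, $\sY_0=\varnothing$ and $\sX$ is unbounded, it gives
\[
[[A,\fM_X,B]]\cong E_0(C_0(\sX)\otimes A,B)
\]
for all separable $A$ and $B$, where $\fM_X$ is the uniform Roe functor.
\item For a space coarsely equivalent to such an unbounded $\sX$, there is a necessary and sufficient topological condition for Makeev's unit to yield an adjunction (Corollary~\ref{cor:iff}).
\item There is a uniformly contractible curve $\sX_0\subset\sX=\R^2$ such that $\fN_{X,X_0}$ has no left asymptotic adjoint at all (Theorem~\ref{thm:counter}).
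\end{itemize}
By the last result, the main theorem cannot be extended to all pairs of uniformly contractible, coarsely embeddable spaces. It also shows that \eqref{eq:adj} does not follow from the coarse Baum--Connes conjecture, which holds for both the plane and the curve. We do not characterize the pairs which satisfy \eqref{eq:adj}, and we do not treat general uniformly contractible spaces without a coarse embedding.

The adjoint in Theorem~\ref{thm:nuclear} is a version of the localization algebras of Yu \cite{Y1} and of Dadarlat, Willett and Wu \cite{DWW}, who computed their $K$-theory. The counit in the main theorem comes from a Bott--Dirac operator, as in \cite{HKT,Y2} and \cite[Chapter~12]{WY}. We use a cubical model of this operator in the spirit of \cite{JV,BGH}. The main new difficulty is the second triangle identity. The Bott--Dirac argument proves it only after adding many copies of the identity to both sides, and in a monoid these cannot simply be cancelled. We obtain them from a null-homotopic transformation, by means of an analogue for coarsely embeddable graphs of the Pytlik--Szwarc deformation for trees \cite{PS}.

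Section~\ref{sec:prelim} collects what we need from \cite{M1,M2}. Section~\ref{sec:loc} deals with nuclear algebras. Section~\ref{sec:main} contains the main theorem and its applications, and Section~\ref{sec:counter} the counterexample. The deformation just mentioned is constructed in Section~\ref{sec:tech}.

\section{Good endofunctors and Roe functors}\label{sec:prelim}

The definitions and facts in this section are taken from \cite{M1} and \cite[Sections~1--3]{M2}. Tensor products are maximal. We write $\fun_s$ for a function of $s\in[0,1]$, $\as_t$ for the class in $\fA B$ of a function of $t$, and $\mat_{x,y}$ for a matrix. The standard basis of $l_2(J)$ is $\{\one_j\}$. An operator on $l_2(J)$ is \emph{supported on} $J'\subset J$ if it equals its compression to $l_2(J')$. We put $r_+=\max(r,0)$ and $\cl(r)=\min(1,r_+)$.

\subsection{Asymptotic adjunction}

A \emph{good endofunctor} $F$ preserves the zero algebra and pullbacks along split epimorphisms. It also carries a \emph{labeling}, that is, maps $A\otimes FB\to F(A\otimes B)$ which are natural, associative and unital in $A$, and natural in $B$. Natural transformations compatible with the labelings are called \emph{labeled}. Composites of good endofunctors are good, and so are quotients by labeled componentwise ideal inclusions of good endofunctors. A \emph{homotopy} between labeled transformations $F\Rightarrow G$ is a labeled transformation $F\Rightarrow GI$. Homotopy is an equivalence relation compatible with both compositions.

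Let $\alpha\colon\Id\Rightarrow\fA$ be the inclusion of constants and $\iota_{00}\colon\Id\Rightarrow\K$ the corner embedding.

\begin{defn}
An \emph{asymptotic adjunction} $L\asadj R$ between good endofunctors consists of labeled transformations $\eta\colon\Id\Rightarrow RL$ and $\varepsilon\colon LR\Rightarrow\fA\K$ satisfying the first and second \emph{triangle identities}
\[
\varepsilon L\circ L\eta\simeq\alpha\iota_{00}L,\qquad R\varepsilon\circ\eta R\simeq R\alpha\iota_{00}.
\]
\end{defn}

\begin{thm}[\cite{M1}; {\cite[Section~1]{M2}}]\label{thm:iso}
If $L\asadj R$, then $\varphi\mapsto R\varphi\circ\eta A$ is a natural isomorphism of monoids $[[LA,\Id,B]]\to[[A,R,B]]$.
\end{thm}

\begin{rem}
We use two observations without further mention. First, the functors we construct are subquotients of algebras of $B$-valued matrices and functions, labeled by $a\otimes(b_\bullet)\mapsto(a\otimes b_\bullet)$. The transformations we construct only tensor with fixed elements, multiply by scalar operators and change parameters. So they are natural and labeled as soon as they are well defined.

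Second, conjugation by an isometry is homotopic to the identity of $\K$. Hence we may change or enlarge the Hilbert space underlying $\K$, and discard null-homotopic direct summands. To \emph{rotate} an isometry $v$ into an isometry $v'$ means to use the path $\cos(\pi s/2)v\oplus\sin(\pi s/2)v'$.
\end{rem}

\subsection{Roe functors}

Let $X$ be a discrete metric space of \emph{bounded geometry}: for every $R$, the cardinalities of the $R$-balls have a finite bound $n_R$. An $X$-by-$X$ matrix $m$ has propagation at most $R$ if $m_{x,y}=0$ for $d(x,y)>R$. In that case
\begin{equation}\label{eq:norm}
\norm m\le n_R\sup_{x,y}\norm{m_{x,y}}.
\end{equation}
The algebra $\fM_XB$ is the closure of the matrices of finite propagation with uniformly bounded entries in $B$, acting on $l_2(X,B)$. The norm of such a matrix is the supremum of the norms of its finite corners. For $X_0\subset X$, the algebra $\fN_{X,X_0}B$ is the quotient of $\fM_XB$ by the closure of the matrices supported on $R$-neighborhoods of $X_0$, $R>0$. Both functors are good, and $\fM_X$ preserves injections.

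A \emph{discretization} of a proper metric space $\sX$ is a subset $X$ of bounded geometry together with continuous functions $\beta_a\ge0$, $a\in X$, such that $\sum_a\beta_a^2=1$, $\beta_a(a)=1$, and $\beta_a$ vanishes outside the open ball about $a$ of a fixed radius $\Delta$. One exists exactly when $\sX$ has bounded coarse geometry, and those used in \cite{M2} are of this kind. We write $\beta(z)=(\beta_a(z))_a\in l_2(X)$. For a closed subspace $\sX_0$ put $X_0=\{a\in X: d(a,\sX_0)<\Delta\}$. Makeev's unit is
\begin{equation}\label{eq:unit}
\eta\colon\Id\Rightarrow\fN_{X,X_0}\fC_{\sX,\sX_0},\qquad b\mapsto\Bigl[\mat_{a,a'\in X\setminus X_0}\beta_a\beta_{a'}\otimes b\Bigr].
\end{equation}
Products carry the maximum metric and the product discretization.

A pair $(\sY,\sY_0)$ is \emph{scalable} if there is a homotopy of maps of pairs $\scl_t\colon\sY\to\sY$, $t\ge0$, with the following properties. It starts at the identity and is proper over bounded time intervals. For every $R$, the quantity $\sup_{d(y,y')\le R}d(\scl_ty,\scl_ty')$ is bounded in $t$ and tends to zero.

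\section{Localization functors}\label{sec:loc}

In this section we construct a right asymptotic adjoint of $D\otimes-$ for a separable nuclear algebra $D$. Let $D^+$ be $D$ with a unit adjoined. Fix a faithful unital representation $\pi$ of $D^+$, of infinite multiplicity, on the Hilbert space $H$ underlying $\K$. Then $\pi(D^+)$ acts by multipliers on every $\fA\K B$.

\begin{defn}
Put
\[
\fZ B=\{T\in\fA\K B:[\pi(D),T]=0\},\qquad \fZ_0B=\{T\in\fZ B:\pi(D)T=0\}.
\]
The \emph{localization functor} of $D$ is $\fL_D=\fZ/\fZ_0$.
\end{defn}

Dividing by the annihilator is an idea of Kirchberg \cite{Ki}. The maps $\fA\K\varphi$ and the labeling of $\fA\K$ are $\pi(D)$-bimodule maps, and in a pullback the defining conditions can be checked in each coordinate. Hence $\fZ$ and $\fZ_0$ are good subfunctors of $\fA\K$, and $\fL_D$ is good.

\begin{lem}\label{lem:vectors}
There is a continuous path $w_t$ in the Hilbert module $H\otimes D^+$ such that $\langle w_t,w_t\rangle=1$ and $\pi(d)w_t-w_td\to0$ for all $d\in D$.
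\end{lem}

\begin{proof}
The identity of $D^+$ is a point-norm limit of composites of unital completely positive maps $D^+\to M_k\to D^+$. By Glimm's lemma \cite[Section~1.7]{BO}, the first map is a point-norm limit of compressions of $\pi$ by isometries. The second has the form $a\mapsto\langle z,(a\otimes1)z\rangle$ with $z\in\mathbb C^k\otimes\mathbb C^k\otimes D^+$. So there are $w_n$ with $\langle w_n,w_n\rangle=1$ and $\langle w_n,\pi(d)w_n\rangle\to d$. Expanding the inner product gives $\pi(d)w_n-w_nd\to0$. Place the $w_n$ in mutually orthogonal copies of $\pi$ and rotate each into the next.
\end{proof}

\begin{thm}\label{thm:nuclear}
For every separable nuclear $C^*$-algebra $D$ there is an asymptotic adjunction $D\otimes-\asadj\fL_D$. In particular, $\fC_{\sX,\sX_0}$ has a right asymptotic adjoint for every second countable locally compact Hausdorff space $\sX$ and every closed $\sX_0\subset\sX$.
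\end{thm}

\begin{proof}
Let $u_t$ be a continuous approximate unit of $D$, and put $p_t=w_tu_tw_t^*\in\K D$. Each of $\pi(d)p_t$, $p_t\pi(d)$ and $\pi(d)p_t^2$ is asymptotic to $w_tdw_t^*$. So $p_t$ defines a projection in $\fL_DD$, and we can set
\[
\eta B(b)=[\as_tp_t\otimes b],\qquad \varepsilon B(d\otimes[T])=\pi(d)T.
\]
The composite in the first triangle identity is $d\otimes b\mapsto\as_tw_tdw_t^*\otimes b$. Rotating $w_t$ into $\one_0\otimes1$ joins it to the corner embedding.

For the second identity, apply $\pi$ to the coordinates of $w_t$. This gives isometries $W_t\colon H\to H\otimes H$ which are norm-convergent columns and satisfy
\begin{equation}\label{eq:inter}
(\pi(d)\otimes1)W_t-W_t\pi(d)\to0.
\end{equation}
Let $T=\as_rT_r\in\fZ B$. As $T$ commutes with the entries of $W_t$, the composite in question sends $[T]$ to the class of $\as_t\as_rW_t\pi(u_t)T_rW_t^*$ in $\fL_D\fA\K B$. By \eqref{eq:inter}, deleting $\pi(u_t)$ changes this element only by an element of $\fZ_0\fA\K B$. Now consider
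\[
T\mapsto\as_t\as_r\fun_sW_tT_{\max(t,sr)}W_t^*.
\]
The expression is continuous in $t$ uniformly in $(r,s)$, because $T_r$ is uniformly continuous on bounded intervals. Since $\max(t,sr)\ge t$, it defines a $*$-homomorphism on $\fA\K B$, and by \eqref{eq:inter} it respects $\fZ$ and $\fZ_0$. It is therefore a homotopy between our composite and $[T]\mapsto[\as_t\as_rW_tT_tW_t^*]$. Finally, rotate $W_t$ into $\xi\mapsto\xi\otimes\one_0$. Relation \eqref{eq:inter} holds uniformly along the rotation, so we obtain a homotopy to $\fL_D\alpha\iota_{00}$.
\end{proof}

\begin{prop}\label{prop:T}
If $G$ is an infinite countable group with property~\textup{(T)}, then $C^*(G)\otimes-$ has no right asymptotic adjoint.
\end{prop}

\begin{proof}
Put $D=C^*(G)$ and $B=C^*_r(G)$, and suppose that $D\otimes-\asadj R$. Let $z\in D\otimes B$ be the image of the Kazhdan projection under $g\mapsto g\otimes\lambda_g$. It is nonzero, because the conjugation representation has a fixed vector. Let $\varphi_B\colon D\otimes B\to\fA\K(D\otimes B)$ be the composite in the first triangle identity. A nonzero projection is not homotopic to zero, so $\varphi_B(z)\ne0$.

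Embed $D\otimes B$ unitally into $E=\mathcal B(H)$. Let $p\in RE$ be the image of $\eta\mathbb C(1)\in RD$, and put $\varphi(d)=\varepsilon E(d\otimes p)$ and $P=\varphi(1)$. For a unitary $u\in E$ let $p'=R(\operatorname{Ad}u)(p)$. Applying $\varepsilon E$ to $(d\otimes p)(1\otimes p')=(1\otimes p)(d\otimes p')$ and using naturality, we get $\varphi(d)uP=Pu\varphi(d)$. So the range of the completely positive map $x\mapsto PxP$ on $E$ commutes with $\varphi(D)$, and $d\otimes x\mapsto\varphi(d)xP$ is bounded on $D\otimes E$. Since $\varphi_B$ is a component of a labeled transformation, $\varphi_B(d\otimes b)=\varphi(d)b=\varphi(d)bP$. Thus the image of $z$ in $D\otimes E$ is nonzero.

Hence some state of $D\otimes E$ equals $1$ on every $g\otimes\lambda_g$, and its restriction to $E$ is invariant under all $\operatorname{Ad}\lambda_g$. Compose it with a unital completely positive extension $\mathcal B(l_2(G))\to E$ of the inclusion of $B$. The result restricts to an invariant mean on $l_\infty(G)$, which is impossible.
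\end{proof}

\section{Roe functors of uniformly contractible spaces}\label{sec:main}

This section contains the main theorem. We first construct the counit, and then verify the two triangle identities.

\subsection{Uniformly contractible spaces}

A metric space is \emph{uniformly contractible} if for every $R$ there is $R'$ such that each $R$-ball can be contracted inside the concentric $R'$-ball. A map $f$ is a \emph{coarse embedding} if $d(f(z),f(z'))$ is bounded above and below by nondecreasing functions of $d(z,z')$ which tend to infinity.

Unless stated otherwise, in this section $\sX$ is an unbounded uniformly contractible proper metric space which coarsely embeds into Hilbert space. We fix a discretization $X$ and a point $o\in X$. Extension lemmas of the following kind are standard (cf.~\cite{HR,WY}).

\begin{lem}\label{lem:ext}
Let $Z$ be metrizable and let $c\colon Z\to\sX$ be any map such that, for some $R$, every point has a neighborhood whose image has diameter at most $R$. Let $h\colon U\to\sX$ be a continuous map at bounded distance from $c$, where $U$ is an open neighborhood of a closed set $C$. Then $h|_C$ extends to a continuous map on $Z$ at bounded distance from $c$.
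\end{lem}

\begin{proof}
For $a\in X$ let $C_a$ be the closure of the preimage of the $\Delta$-ball about $a$, and $O_a$ the interior of the preimage of the $(\Delta+R)$-ball. Then $C_a\subset O_a$, the $C_a$ cover $Z$, and $\{O_a\}$ is locally finite. By bounded geometry, $X$ splits into finitely many classes within each of which the $O_a$ are disjoint.

For each $a$ in one class choose $\chi_a\colon Z\to[0,1]$ supported in $O_a\setminus C$ and equal to $1$ near $C_a\setminus U$. Choose also a contraction $k_a$ of a ball containing $h(U\cap O_a)$, inside a ball about $a$ of radius independent of $a$. Replace $h$ by $k_a(h,\chi_a)$ on $U\cap O_a$, and extend it by a constant over the interior of $\{\chi_a=1\}$. The new map satisfies the hypotheses and agrees with $h$ on $C$, and its domain contains $U$ and these $C_a$. Repeat this for the other classes.
\end{proof}

\begin{lem}\label{lem:geom}
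Let $\mathcal V$ be the real Hilbert space $l_2(\mathbb N)$. There are continuous maps $f\colon\sX\to\mathcal V$ and $g\colon\mathcal V\to\sX$, and a continuous increasing function $S$, such that:
\begin{enumerate}
\item $f$ is a coarse embedding and maps every bounded set into some $\R^n\subset\mathcal V$;
\item $\norm{v-f(z)}\le2\tau+3$ implies $d(g(v),z)\le S(\tau)$, for all $\tau\ge0$;
\item $gf$ is properly homotopic to the identity.
\end{enumerate}
Moreover, the graph on $X$ with edges $d(x,y)\le2\Delta$ is connected, its path metric is coarsely equivalent to $d$, and a proper ray starts at every point of $\sX$.
\end{lem}

\begin{proof}
Take a coarse embedding $f$ of $X$. By the Gram--Schmidt process we may assume that each $f(a)$ is finitely supported. Put $f(z)=\sum_a\beta_a(z)^2f(a)$. For $v\in\mathcal V$ choose $c(v)\in X$ with $f(c(v))$ nearest to $v$. Lemma~\ref{lem:ext} applies to $c$ on the open $n$-neighborhood $Z_n$ of $f(X)$. It gives continuous maps $g_n$ on $Z_n$, each at bounded distance from $c$, with $g_{n+1}=g_n$ on $\overline{Z_{n-1}}$. Their limit $g$ satisfies (ii). Applying the lemma to $\sX\times[0,1]$ gives a bounded, hence proper, homotopy as in (iii).

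Two points of $X$ at distance at most $R$ are joined by a path of diameter bounded in terms of $R$. The $\Delta$-balls meeting this path yield an edge path, whose length can be bounded by bounded geometry. Finally, $\sX$ is path connected and the graph contains an infinite simple path. Joining its consecutive vertices by paths of bounded diameter gives a proper ray.
\end{proof}

\subsection{Flat asymptotic homomorphisms}

In the next definition and lemma, $(\sX,\sX_0)$ is any pair with a discretization.

\begin{defn}
An asymptotic homomorphism $\psi_t\colon D\to C_0(\sX,\sX_0)\otimes\K$ is \emph{flat} if, for all $\phi\in D$ and $R>0$,
\[
\sup_{d(z,z')\le R}\norm{\psi_t(\phi)(z)-\psi_t(\phi)(z')}\to0.
\]
A homotopy is flat if this holds uniformly in its parameter.
\end{defn}

\begin{lem}\label{lem:flat}
A flat $\psi$ with $D=C_0(\sX,\sX_0)$ defines a labeled transformation
\[
\varepsilon_\psi\colon\fC_{\sX,\sX_0}\fN_{X,X_0}\Rightarrow\fA\K,\qquad \phi\otimes[m]\mapsto\as_t\mat_{x,y}\psi_t(\phi)(x)\otimes m_{x,y}.
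\]
Flat homotopies induce homotopies of these transformations. If $\psi$ is homotopic to the corner embedding, not necessarily flatly, then $\eta$ and $\varepsilon_\psi$ satisfy the first triangle identity.
\end{lem}

\begin{proof}
The operator $\diag_x\psi_t(\phi)(x)$ is compact, and by \eqref{eq:norm} it asymptotically commutes with $1\otimes m$. Also $\psi_t(\phi)\to0$ uniformly on every $R$-neighborhood of $\sX_0$. So the formula defines a $*$-homomorphism on the maximal tensor product, and the same holds for homotopies. By flatness and \eqref{eq:norm}, the composite in the first triangle identity sends $\phi\otimes b$ to the class of
\[
z\mapsto\psi_t(\phi)(z)\otimes\beta(z)\beta(z)^*\otimes b.
\]
Rotating $\beta(z)$ into a constant vector joins it to $\psi\otimes\mathrm{id}$.
\end{proof}

We write $\gamma_\psi=\fN_{X,X_0}\varepsilon_\psi\circ\eta\fN_{X,X_0}$ for the composite in the second triangle identity. For $\sX_0=\varnothing$ it is
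\begin{equation}\label{eq:gamma}
\gamma_\psi(m)=\mat_{a,b}\as_t\mat_{x,y}\psi_t(\beta_a\beta_b)(x)\otimes m_{x,y}.
\end{equation}

We return to our space $\sX$. The next lemma allows us to bring in points from infinity.

\begin{lem}\label{lem:push}
Let $p_j\colon[0,\infty)\to\sX$, $j\in J$, be countably many continuous paths. Let $J_t\subset J$ be finite sets and $\mathsf Z_t\subset\sX$ bounded sets, both increasing in $t$. There is a continuous family of $*$-homomorphisms $\rho_t\colon C_0(\sX)\to C_0(\sX,c_0(J))$ such that
\[
\rho_t(\phi)(z)_j=\phi(p_j(t))\qquad\text{if }j\in J_t\text{ and }d(z,\mathsf Z_t)\le t.
\]
Viewed as a family of diagonal operators, it is flat, and it is flatly null-homotopic through diagonal families.
\end{lem}

\begin{proof}
Assume that $J\subset\mathbb N$. Using a proper ray, extend $p_j$ to a path $[-1,\infty)\to\sX^+$ in the one-point compactification with $p_j(-1)=\infty$. Choose a continuous $M(t)\ge\max J_t$, and for $s\in[0,1]$ put
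\[
\rho^s_t(\phi)(z)_j=\phi\Bigl(p_j\bigl(s(t+1)\cl(M(t)+1-j)\cl(2-d(z,o)/L(t))-1\bigr)\Bigr).
\]
Only finitely many paths occur over a bounded time interval, and they are uniformly continuous there. So we can choose the continuous function $L$ so large that moving $z$ by at most $t$ moves each evaluation point by at most $1/(1+t)$ in a fixed metric on $\sX^+$. We also require the $L(t)$-ball about $o$ to contain the $t$-neighborhood of $\mathsf Z_t$. Then $\rho=\rho^1$ is as required, and $\rho^0=0$.
\end{proof}

\subsection{A cubical Bott--Dirac operator}

Regard $\frac12\mathbb Z$ as the set of vertices and edges of the line, with vertices even and edges odd. For $h>0$ and $v\in\R$ put $b_{h,v}=\partial+\partial^*$, where $\partial$ vanishes on vertices and
\[
\partial\one_{n+1/2}=(h(n+1)-v)_+\one_{n+1}-(v-hn)_+\one_n.
\]
Then $\norm{b_{h,v}-b_{h,v'}}\le2|v-v'|$, and $b_{h,v}$ is block diagonal. If $v=hn$, then $\{n\}$ is a block on which it vanishes. If $hn<v<h(n+1)$, then $\{n,n+\frac12,n+1\}$ is a block. On it the kernel is spanned by $(h(n+1)-v)\one_n+(v-hn)\one_{n+1}$, and the other eigenvalues have modulus at least $h/\sqrt2$. Every remaining edge forms a block with its endpoint $l$ farther from $v/h$, and there $|b_{h,v}|=|hl-v|\ge h$.

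Let $\sB_t$ be the closed ball of radius $t+S(t)+1$ about $o$, and put
\[
\chi_t(z)=\cl\bigl(t+S(t)+1-d(z,o)\bigr).
\]
Choose a continuous increasing $N(t)\ge0$ such that the coordinates of index $k>N(t)$ vanish on $f(\sB_t)$. Put $n(t)=\lceil N(t)+2t+2\rceil$. Choose a continuous $h(t)>0$ so small that $h(t)\sqrt{n(t)}\le1$, and that $g$ varies by at most $1/(1+t)$ on subsets of diameter at most $h(t)\sqrt{n(t)}$ of the compact set
\[
\{v\in\R^{n(t)}:d(v,f(\sB_t))\le2t+3\}.
\]
Put $h_k(t)=h(t)+(k-N(t))_+$.

Let $\cC$ be the set of finitely supported sequences in $\frac12\mathbb Z$, and let $\cH=l_2(\cC)$. Grade $\cH$ by the parity of the number of non-integer coordinates. Write $\Gamma$ for the grading operator and $e_\pm=(1\pm\Gamma)/2$. For $v=\sigma f(z)$ with $z\in\sB_t$ and $\sigma\in[0,1]$, form the graded sum
\[
\cD_{t,v}=\sum_k1\hat\otimes\cdots\hat\otimes1\hat\otimes b_{h_k(t),v_k}\hat\otimes1\hat\otimes\cdots.
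\]
The summands anticommute, and almost all of them vanish on a given basis vector. So $\cD_{t,v}$ is an odd self-adjoint direct sum of finite matrices, whose blocks are products of the one-dimensional blocks. For $0\le\tau\le t$, call a block \emph{$\tau$-low} if it carries an eigenvalue of modulus at most $2(1+\tau)$. Put $p_c(t)=g(h(t)c)$ for $c\in\cC$. Let $|c|$ be the least integer $l\ge0$ such that $c\in[-l,l]^l$.

\begin{lem}\label{lem:BD}
The following statements hold.
\begin{enumerate}
\item $\norm{\cD_{t,v}-\cD_{t,v'}}\le2\norm{v-v'}$.
\item The map $c\mapsto p_c(t)$ sends each $\tau$-low block of $\cD_{t,f(z)}$ to a set of diameter at most $1/(1+t)$ in the closed $S(\tau)$-ball about $z$.
\item The kernel of $\cD_{t,v}$ is spanned by an even unit vector $\omega_{t,v}$, continuous in $(t,v)$, with $\omega_{t,0}=\one_0$. The other eigenvalues have modulus at least $h(t)/2$. For $c$ in the support of $\omega_{t,f(z)}$ we have $d(p_c(t),gf(z))\le1/(1+t)$.
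\item There is a continuous increasing $M(t)$ such that, for all integers $l\ge M(t)-1$, the finite set $\{|c|\le l\}$ is a union of blocks of every $\cD_{t,v}$ and contains all the $t$-low ones.
\end{enumerate}
\end{lem}

\begin{proof}
The square of a sum of anticommuting self-adjoint operators is the sum of their squares. This gives (i) and the spectral claims in (iii).

Consider a $\tau$-low block, and let $\mu_k$ be the least eigenvalue of $|b_{h_k,v_k}|$ on its $k$th factor. Then $\sum\mu_k^2\le4(1+\tau)^2$. Let $c$ lie in the block. For $k\le N(t)$ we have $|hc_k-v_k|\le\mu_k+h$. For $k>N(t)$ we have $v_k=0$ and $|hc_k|\le\mu_k$, and $\mu_k\ge h_k$ unless the factor is $\{0\}$. Hence $c\in\R^{n(t)}$ and $\norm{hc-v}\le2\tau+3$. The points $hc$ form a set of diameter at most $h\sqrt{n(t)}$. For the block containing the kernel, this remains true after adjoining $v$. Now (ii) and (iii) follow from the choice of $S$ and $h$.

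The set $\{|c|\le l\}$ is a union of blocks once $l\ge N(t)$ and $hl\ge\norm v$. The bounds just obtained are locally uniform in $t$, which proves (iv).
\end{proof}

We put $\cC_t=\{c:|c|\le M(t)+1\}$. Fix a smooth odd function $\theta$ equal to $\pi/2$ on $[1,\infty)$. For an odd self-adjoint $T$ define a unitary and a projection by
\begin{align*}
\mathcal R(T)&=\cos\theta(T)+\sin\theta(T)\,\Gamma,\\
q(T)&=\mathcal R(T)e_+\mathcal R(T)^*=e_-+\cos^2\theta(T)\,\Gamma+\tfrac12\sin2\theta(T).
\end{align*}
Note that $q(T)=e_-$ on the spectral subspace $|T|\ge1$, and $q(T)=e_+$ on $\ker T$. If $F$ is smooth with compactly supported derivative, then Fourier inversion and $\norm{e^{irT}-e^{irT'}}\le|r|\norm{T-T'}$ give the familiar estimate
\begin{equation}\label{eq:lip}
\norm{F(T)-F(T')}\le C_F\norm{T-T'}.
\end{equation}
Define
\[
Q_{t,\tau}(z)=e_-+\chi_t(z)\bigl(q(\cD_{t,f(z)}/(1+\tau))-e_-\bigr),
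\]
which is understood to be $e_-$ outside $\sB_t$. By Lemma~\ref{lem:BD}(iv), it is norm continuous in all variables for $-1<\tau\le t$. On $\cH\oplus\cH$ put $\bar e=e_-\oplus(e_-+\one_0\one_0^*)$.

\begin{lem}\label{lem:W}
There are unitaries $W(x)=W_{t,\tau}(x)$ on $\cH\oplus\cH$, for $x\in X$ and $0\le\tau\le t$, which are norm continuous in $(t,\tau)$ and have the following properties.
\begin{enumerate}
\item $W(x)=1$ if $\tau=0$ or $\chi_t(x)=0$.
\item $W(x)-1$ is supported on the union of the $\tau$-low blocks of $\cD_{t,f(x)}$ in the first summand and of $\cC_t$ in the second.
\item If $\tau\ge1$ and $\chi_t(x)=\chi_t(y)=1$, then, with a universal constant $C$,
\[
W(x)\bar eW(x)^*=Q_{t,\tau}(x)\oplus e_-,\qquad \norm{W(x)-W(y)}\le\frac{C\norm{f(x)-f(y)}}{1+\tau}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $W(x)=1$ outside $\sB_t$. For $x\in\sB_t$ and $r\in[0,1]$ put $\lambda_r=r(1+\tau)+(1-r)h(t)/2$ and
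\[
u_r(x)=\mathcal R(\cD_{t,rf(x)}/\lambda_r)\,\mathcal R(\cD_{t,0}/\lambda_0)^*.
\]
Then $u_0=1$, and $u_r(x)$ conjugates $e_-+\one_0\one_0^*$ to $q(\cD_{t,rf(x)}/\lambda_r)$. Since $r/\lambda_r\le1/(1+\tau)$, Lemma~\ref{lem:BD}(i) and \eqref{eq:lip} show that $u_r$ satisfies the estimate in (iii), uniformly in $r$.

Let $\sigma=\cl(\tau)\chi_t(x)$. Define $u(x)$ to be $u_\sigma(x)$ on $\{|c|\le M(t)\}$. On each set $\{|c|=l\}$ with $l>M(t)$, define it to be $u_r(x)$ with $r=\sigma\cl(M(t)+1-l)$. By Lemma~\ref{lem:BD}(iv) these sets reduce every $u_r(x)$, and on the latter sets $u_r(x)$ commutes with $e_-$. So $u(x)$ is a continuous family of unitaries, and $u(x)-1$ is supported on $\cC_t$. For $\sigma=1$ it conjugates $e_-+\one_0\one_0^*$ to $Q_{t,\tau}(x)$.

Let $\vartheta$ be smooth and even, equal to $\pi/2$ on $[-1,1]$ and supported in $[-2,2]$. Put $A=\sigma\vartheta(\cD_{t,f(x)}/(1+\tau))$ and
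\[
W(x)=\begin{pmatrix}\cos A&\sin A\\-\sin A&\cos A\end{pmatrix}\begin{pmatrix}1&0\\0&u(x)\end{pmatrix}.
\]
The operator $A$ commutes with $\Gamma$. For $\sigma=1$, the first factor swaps the two summands up to sign on the spectral subspace $|\cD_{t,f(x)}|\le1+\tau$, and off this subspace $Q_{t,\tau}(x)=e_-$. So it conjugates $e_-\oplus Q_{t,\tau}(x)$ to $Q_{t,\tau}(x)\oplus e_-$. The estimate for this factor follows again from \eqref{eq:lip}.
\end{proof}

\subsection{The adjunction}

Apply Lemma~\ref{lem:push} to the paths $p_c$, the finite sets $\cC_t$ and the balls $\sB_t$. Call the result $\rho_t$, and put
\[
\psi_t(\phi)(z)=\rho_t(\phi)(z)\,Q_{t,t}(z).
\]

\begin{lem}\label{lem:psi}
The family $\psi$ is a flat asymptotic homomorphism $C_0(\sX)\to C_0(\sX)\otimes\K$.
\end{lem}

\begin{proof}
It suffices to consider $\phi\in C_c(\sX)$. The operator $Q_{t,\tau}(z)-e_-$ is block diagonal and supported on $t$-low blocks. So Lemma~\ref{lem:BD}(ii) gives, uniformly in $z$ and in $\tau\in(-1,t]$,
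\begin{equation}\label{eq:comm}
[\rho_t(\phi)(z),Q_{t,\tau}(z)]\to0.
\end{equation}
For fixed $R$ and large $t$ it also gives
\begin{equation}\label{eq:far}
\rho_t(\phi)(z)(Q_{t,\tau}(z)-e_-)=0\qquad\text{if }d(z,o)\ge t+S(t)-R.
\end{equation}
Where $\chi_t=1$, the operator $Q_{t,\tau}$ is a projection, and elsewhere \eqref{eq:far} applies. Hence $\psi$ is an asymptotic homomorphism.

Let $d(z,z')\le R$. If $\chi_t(z)=\chi_t(z')=1$, then $Q_{t,t}(z)-Q_{t,t}(z')=O(1/t)$ by Lemma~\ref{lem:BD}(i) and \eqref{eq:lip}. Otherwise \eqref{eq:far} applies at both points. Since $\rho$ is flat, so is $\psi$.
\end{proof}

For a bounded uniformly contractible $\sX$ we let $\psi_t(\phi)$ be the constant function $\phi(o)\one_0\one_0^*$. We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $\sX$ and $\sY$ be proper metric spaces of bounded coarse geometry, with discretizations $X$ and $Y$, and let $\sY_0\subset\sY$ be closed. Suppose that $\sX$ is uniformly contractible and coarsely embeds into Hilbert space, and that $(\sY,\sY_0)$ is scalable. Then
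\[
\fC_{\sX\times\sY,\,\sX\times\sY_0}\asadj\fN_{X\times Y,\,X\times Y_0},
\]
with unit \eqref{eq:unit} and counit $\varepsilon_\Psi$, where $\Psi_t=\psi_t\otimes\scl_t^*$. In particular, $\fC_\sX\asadj\fM_X$.
\end{thm}

\subsection{Proof of the main theorem}

We prove the two triangle identities for an unbounded $\sX$ alone, and add the factor $\sY$ at the end.

\begin{prop}\label{prop:first}
The asymptotic homomorphism $\psi$ is homotopic to the corner embedding.
\end{prop}

\begin{proof}
Move $1+\tau$ linearly from $1+t$ to $h(t)/2$ in $\rho_t(\phi)Q_{t,\tau}$. By \eqref{eq:comm} and \eqref{eq:far} this is a homotopy. By Lemma~\ref{lem:BD}(iii), its endpoint is asymptotic to
\[
\rho_t(\phi)(z)e_-\ \oplus\ \chi_t(z)\,\phi(gf(z))\,\omega_{t,f(z)}\omega_{t,f(z)}^*.
\]
The first summand is null-homotopic by Lemma~\ref{lem:push}. In the second, rotate $\omega_{t,f(z)}$ into a constant vector. The factor $\chi_t$ can then be dropped, because $gf$ is proper. It remains to apply Lemma~\ref{lem:geom}(iii).
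\end{proof}

For the second identity we need a way to recognize homotopies with values in a Roe functor. Let $J$ be countable, and let $\varrho_t\colon C_0(\sX)\to c_0(J\times X)$ be a continuous family of $*$-homomorphisms. We regard $\varrho_t(\phi)$ as a compact diagonal operator on $l_2(J\times X)$, with components $\varrho_t(\phi)(x)$ on $l_2(J)$.

A \emph{kernel} is a uniformly bounded family of operators $k(x,y)=k_{t,s}(x,y)$ on $l_2(J)$, for $x,y\in X$, which is norm continuous in $(t,s)\in[0,\infty)\times[0,1]$. For $m$ of finite propagation put $k[m]=\mat_{x,y}k(x,y)\otimes m_{x,y}$.

\begin{defn}
A kernel $k$ is \emph{controlled} if for all $R,\delta>0$ there are a kernel $k'$ and $r>0$ such that
\begin{align}
\limsup_{t\to\infty}\sup\norm{\varrho_t(\phi)(x)\,(k-k')(x,y)}&\le\delta\norm\phi,\label{eq:c1}\\
\lim_{t\to\infty}\sup\norm{\varrho_t(\phi)(x)\,k'(x,y)\,(1-\varrho_t(\phi')(y))}&=0\label{eq:c2}
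\end{align}
whenever $\phi,\phi'\in C_c(\sX)$ and $\phi'=1$ on the $r$-neighborhood of $\supp\phi$. The suprema are over all $s$ and all $x,y$ with $d(x,y)\le R$.
\end{defn}

\begin{lem}\label{lem:kernel}
Let $k(x,y)=G(x)eG(y)^*$ be a controlled kernel, where $e$ is a fixed projection and the $G(x)=G_{t,s}(x)$ are unitaries. Then
\[
\Theta(m)=\mat_{a,b}\as_t\fun_s\varrho_t(\beta_a)\,k[m]\,\varrho_t(\beta_b)
\]
defines a labeled transformation $\fM_X\Rightarrow\fM_X\fA\K I$.
\end{lem}

\begin{proof}
The map $m\mapsto k[m]$ is a $*$-homomorphism, and finite columns $(\varrho_t(\beta_a))_a$ are contractions. So the finite corners of $\Theta(m)$ have norm at most $\norm m$.

Let $m$ have propagation at most $R$, and define $\Theta'(m)$ using $k'$ in place of $k$. By \eqref{eq:c2} and \eqref{eq:norm}, it has bounded entries and propagation at most $r+2\Delta$. Given a finite corner, apply \eqref{eq:c1} to a function $\phi$ of norm one which equals $1$ on the supports of the corresponding $\beta_a$. This shows that every finite corner of $\Theta(m)-\Theta'(m)$ has norm at most $n_R\norm m\delta$. Hence $\Theta(m)\in\fM_X\fA\K IB$.

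For finite $F\subset X$ put $\phi_F=\sum_{b\in F}\beta_b^2$. Then
\[
\Theta(mm')_{a,c}-\sum_{b\in F}\Theta(m)_{a,b}\Theta(m')_{b,c}=\as_t\fun_s\varrho_t(\beta_a)k[m](1-\varrho_t(\phi_F))k[m']\varrho_t(\beta_c).
\]
By \eqref{eq:c1} and \eqref{eq:c2}, this has norm at most $n_R\norm m\norm{m'}\delta$ for large $F$. So $\Theta$ is multiplicative. It is clearly linear and $*$-preserving.
\end{proof}

The remaining ingredient is the following theorem, which is proved in Section~\ref{sec:tech}. Its point is that the radii do not depend on $F$.

\begin{thm}\label{thm:tech}
Let $X$ be a connected graph of bounded degree whose path metric $d$ coarsely embeds into Hilbert space. There are integers $r_1\le r_2\le\cdots$ with the following property. For every nonempty finite $F\subset X$ there are a finite set $\Lambda$, a map $p\colon\Lambda\to X$, a unit vector $\zeta\in l_2(\Lambda)$, and unitaries $U_s(x)$ on $l_2(\Lambda)$, for $x\in X$, which are continuous in $s\in[0,1]$ and satisfy:
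\begin{enumerate}
\item $U_0(x)=1$ for all $x$, and outside a finite subset of $X$ we have $U_s(x)=1$ for all $s$;
\item for $x\in F$, the vector $U_1(x)\zeta$ is supported on $\{j:d(p(j),x)<r_1\}$;
\item for adjacent $x,y$, all $s$ and all $k\ge1$,
\[
\norm{\Pi_k(x)(U_s(x)-U_s(y))}\le5/k,
\]
where $\Pi_k(x)$ is the projection onto the span of $\{\one_j:d(p(j),x)>r_k\}$.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:second}
We have $\gamma_\psi\simeq\fM_X\alpha\iota_{00}$.
\end{prop}

\begin{proof}
\textbf{Step 1: a null-homotopic transformation.} For each integer $n\ge0$ apply Theorem~\ref{thm:tech} to the graph of Lemma~\ref{lem:geom} and to $F=X\cap\sB_{n+1}$. Denote the result by $\Lambda_n,p,\zeta^n,U^n_s$. Let $J'$ be the disjoint union of the sets $\Lambda_n\times\{c\}$ over all $n$ and all $c\in\cC\setminus\{0\}$. We call $p(j)$ the \emph{position} of $(j,c)$. Let $e'$ be the diagonal projection onto the indices with $c$ odd.

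Choose continuous functions $\mu_{n,c}\colon[0,\infty)\to[0,1]$ such that $\mu_{n,c}(t)=1$ when $n\le t+1$ and $c\in\cC_t$, and such that almost all of them vanish on any given bounded interval. Put
\[
U_{t,s}(x)=\bigoplus_{n,c}U^n_{s\mu_{n,c}(t)}(x),\qquad w_{t,s}(x,y)=U_{t,s}(x)U_{t,s}(y)^*.
\]
These unitaries commute with $e'$. Let $\rho'$ be given by Lemma~\ref{lem:push} for the constant paths at the positions. Here we take the finite sets to contain every $\Lambda_n\times\{c\}$ with $\mu_{n,c}(t)\ne0$. We take the bounded sets to contain $\sB_t$ and every $x$ with $U_{t,s}(x)\ne1$ for some $s$.

Let $R,\delta>0$. Sum the estimate (iii) of Theorem~\ref{thm:tech} along edge paths of bounded length, and use $w(x,y)^*=w(y,x)$. We obtain $R'$ such that, if $E(x)$ is the projection onto the indices with position within $R'$ of $x$, then
\begin{equation}\label{eq:conc}
\norm{w(x,y)-w'(x,y)}\le\delta,\qquad\text{where }w'(x,y)=1+E(x)(w(x,y)-1)E(x),
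\end{equation}
for all $t,s$ and $d(x,y)\le R$.

The kernel $w'e'$ satisfies \eqref{eq:c2} for $\varrho=\rho'$ and $r>2R'$. Indeed, $e'$ does so by flatness, and $w'e'-e'$ is supported on indices whose evaluation points, at both $x$ and $y$, lie within $R'$ of $x$ once $t\ge R$. So $w_{t,s}e'$ is controlled, and Lemma~\ref{lem:kernel} gives a homotopy $\Omega$. By flatness and \eqref{eq:gamma}, $\Omega_0=\gamma_{\rho'e'}$. Hence $\Omega_1\simeq0$ by Lemmas~\ref{lem:push} and~\ref{lem:flat}.

\textbf{Step 2: the main kernel.} Put $J=\cC\sqcup J'\sqcup\{*\}$ and
\[
\varrho_t(\phi)(x)=\rho_t(\phi)(x)\oplus\rho'_t(\phi)(x)\oplus\phi(x),\qquad e=e_-\oplus e'\oplus1.
\]
From now on $U=U_{t,1}$ and $w=w_{t,1}$, both extended by the identity to $l_2(J)$. For $t\in[n,n+1]$ put
\[
\zeta_t=\cos\tfrac{\pi(t-n)}2\,\zeta^n+\sin\tfrac{\pi(t-n)}2\,\zeta^{n+1}.
\]
Define an isometry $V=V_t\colon\cH\oplus\cH\to l_2(J)$ as follows. It maps the first summand identically onto $l_2(\cC)$. On the second it sends $\one_0$ to $\one_*$, and $\one_c$ to $\zeta_t\otimes\one_c$ for $c\ne0$. Then $eV=V\bar e$. With $\tau=st$, put
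\[
G(x)=U(x)\bigl(1+V(W_{t,\tau}(x)-1)V^*\bigr),\qquad k(x,y)=G(x)eG(y)^*.
\]
If we write $\widehat W(x)=G(x)U(x)^*$, then
\begin{align}
k(x,y)&=\widehat W(x)\,w(x,y)e\,\widehat W(y)^*\label{eq:k1}\\
&=w(x,y)e+U(x)V\bigl(W(x)\bar eW(y)^*-\bar e\bigr)V^*U(y)^*.\label{eq:k2}
\end{align}
By Lemma~\ref{lem:W}(ii), Lemma~\ref{lem:BD}(ii) and Theorem~\ref{thm:tech}(ii), the following holds for $t\ge R$ and $d(x,y)\le R$.
\begin{itemize}
\item[($\dagger$)] The operators $\widehat W(x)-1$ and $\widehat W(y)-1$ are supported on indices whose evaluation points, at both $x$ and $y$, lie within $S(\tau)+2\Delta r_1+R$ of $x$.
\end{itemize}

\textbf{Step 3: $k$ is controlled.} Put $k^\infty(x,y)=Q_{t,\tau}(x)\oplus w(x,y)e'\oplus0$. We claim that, for $\phi\in C_c(\sX)$, $\tau\ge1$ and $d(x,y)\le R$,
\begin{equation}\label{eq:large}
\norm{\varrho_t(\phi)(x)(k-k^\infty)(x,y)}\le\frac{C_R\norm\phi}{1+\tau}+o(1).
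\end{equation}
Here $C_R$ depends only on $R$, and $o(1)$ tends to zero as $t\to\infty$, uniformly in $s,x,y$.

If $\chi_t(x)=\chi_t(y)=1$, this follows from \eqref{eq:k2} and Lemma~\ref{lem:W}(iii), since $U$ acts trivially on $\cC$ and on $*$. Otherwise both points are at distance at least $t+S(t)-R$ from $o$. For large $t$, the operator $\varrho_t(\phi)(x)$ then annihilates $\widehat W(x)-1$ and $\widehat W(y)^*-1$ by ($\dagger$). It also annihilates $\one_*$ and, by \eqref{eq:far}, the operator $Q_{t,\tau}(x)-e_-$. Moreover $\varrho_t(\phi)(x)(w(x,y)-1)=o(1)$ by \eqref{eq:conc}. So both $\varrho_t(\phi)(x)k(x,y)$ and $\varrho_t(\phi)(x)k^\infty(x,y)$ equal $\varrho_t(\phi)(x)e+o(1)$. This proves the claim.

Given $R$ and $\delta$, choose $\tau_0\ge1$ with $C_R/(1+\tau_0)\le\delta$. Let $k_1$ and $k_2$ be obtained from \eqref{eq:k1} and from $k^\infty$, respectively, by replacing $w$ with $w'$. For $\tau\le\tau_0+1$, the kernel $k_1$ satisfies \eqref{eq:c2} for large $r$. This is because $e$ does, while by ($\dagger$) the kernel $k_1-e$ only involves evaluation points at bounded distance from $x$. The kernel $k_2$ satisfies \eqref{eq:c2} by \eqref{eq:comm}, the flatness of $\rho$, and Step~1. Therefore
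\[
k'=(1-\cl(\tau-\tau_0))k_1+\cl(\tau-\tau_0)k_2
\]
satisfies \eqref{eq:c2}. By \eqref{eq:conc} and \eqref{eq:large}, it satisfies \eqref{eq:c1} with $2\delta$.

\textbf{Step 4: the endpoints.} Let $\Theta$ be the homotopy which Lemma~\ref{lem:kernel} attaches to $k$. At $s=0$ we have $k=e_-\oplus we'\oplus1$. At $s=1$ we have $\tau=t$, so by \eqref{eq:large} we may replace $k$ with $k^\infty$. Using flatness and \eqref{eq:comm}, we get
\[
\Theta_0=\gamma_{\rho e_-}\oplus\Omega_1\oplus\iota,\qquad \Theta_1=\gamma_\psi\oplus\Omega_1\oplus0,
\]
where $\iota(m)=\mat_{a,b}\as_t\one_a\one_b^*\otimes m_{a,b}$. Both $\gamma_{\rho e_-}$ and $\Omega_1$ are null-homotopic, so $\gamma_\psi\simeq\iota$. Rotating all the vectors $\one_a$ into one fixed vector joins $\iota$ to $\fM_X\alpha\iota_{00}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\sX$ is bounded, then it is compact and contractible and $X$ is finite. In that case Proposition~\ref{prop:first} is clear, and Proposition~\ref{prop:second} follows by a single rotation. So both propositions hold for every $\sX$ in the theorem. The family $\Psi$ is flat, and Proposition~\ref{prop:first} together with the homotopy $\scl_{st}^*$ joins it to the corner embedding. Lemma~\ref{lem:flat} gives the first triangle identity.

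For the second we treat the factor $\sY$ as in \cite{M2}. Let $\beta'$ be its square partition of unity. Let $\Upsilon_\tau\colon\fM_YB\to\fM_Y\K B$ be conjugation by the isometry $\one_y\mapsto\beta'(\scl_\tau y)\otimes\one_y$. By scalability, its entries are compact and continuous in $\tau$. Uniformly in $\tau$, it takes a bound on the propagation to such a bound, and likewise a bound on the distance of the support from $Y_0$.

Consider those finite propagation matrices in $\fM_X\fA\K I\fM_YB$ whose entries have representatives with $Y$-propagation bounded independently of the entry, of $t$ and of $s$. Let $\mathcal E$ be their closure. For any continuous function $\tau(t,s)\ge0$, applying $\Upsilon_{\tau(t,s)}$ to the representatives defines a $*$-homomorphism $\mathcal E\to\fM_{X\times Y}\fA\K IB$. Indeed, it is multiplicative because all matrix sums are finite, and it is contractive on finite corners.

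Now regard $\fM_{X\times Y}B$ as a subalgebra of $\fM_X\fM_YB$. The homotopies in Proposition~\ref{prop:second}, and the approximants $\Theta'$ in Lemma~\ref{lem:kernel}, do not enlarge supports in $Y\times Y$. So these homotopies map $\fM_{X\times Y}B$ into $\mathcal E$, and after applying $\Upsilon$ they descend to the relative Roe functor. Take $\tau=t$. Since $\scl_t^*$ is flat, $\gamma_\psi$ turns into $\gamma_\Psi$. Thus $\gamma_\Psi$ is homotopic to the transformation induced by $\Upsilon_t$ alone. Taking $\tau=st$ joins the latter to the one induced by $\Upsilon_0$, and a rotation as in Step~4 completes the proof.
\end{proof}

\subsection{The isomorphism theorem and applications}\label{sub:appl}

We use two known results on unsuspended $E$-theory. A separable algebra $D$ is \emph{homotopy symmetric} if the corner embedding has an additive inverse in $[[D,\Id,D]]$. In that case $[[D,\Id,B]]\cong E_0(D,B)$ for all separable $B$ \cite[Theorem~4.3]{DL}. The algebra $C_0(\mathsf Z)$ is homotopy symmetric whenever $\mathsf Z^+$ is connected and metrizable \cite{D}.

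\begin{thm}\label{thm:E}
Let $\sX$ be as in Theorem~\ref{thm:main}. For all $C^*$-algebras $A$ and $B$ there is a natural isomorphism of monoids
\[
[[C_0(\sX)\otimes A,\Id,B]]\cong[[A,\fM_X,B]].
\]
If $\sX$ is unbounded and $A$ and $B$ are separable, then both sides are isomorphic to $E_0(C_0(\sX)\otimes A,B)$.
\end{thm}

\begin{proof}
The first statement follows from Theorems~\ref{thm:main} and~\ref{thm:iso}. If $\sX$ is unbounded then $\sX^+$ is connected. So $C_0(\sX)$ is homotopy symmetric, and hence so is $C_0(\sX)\otimes A$.
\end{proof}

\subsubsection*{Aspherical complexes}

Let $G$ be the fundamental group of a finite aspherical complex with universal cover $\sX$. Then $\sX$ is uniformly contractible and has bounded coarse geometry. So Theorems~\ref{thm:main} and~\ref{thm:E} apply whenever $G$ coarsely embeds into Hilbert space, for example when $G$ is exact.

Such a cover need not be scalable, because scalability forces the Dehn function of $G$ to be at most exponential. To see this, apply the scaling to the vertices of an edge loop of length $n$, sample it at sufficiently close times, and approximate by orbit points. This gives a sequence of $n$-gons in $G$ with uniformly bounded sides, ending in one of bounded diameter. The areas of consecutive polygons differ by $O(n)$. Up to translation there are at most $C^n$ such polygons, so the loop has area $O(nC^n)$.

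The Baumslag--Gersten group $\langle a,b\mid a^{a^b}=a^2\rangle$ has a Dehn function which exceeds every iterated exponential \cite{Ge}. As a torsion-free one-relator group it has an aspherical presentation complex, and it is exact \cite{Gu}. The universal cover of this complex therefore satisfies \eqref{eq:adj} without being scalable.

\subsubsection*{A necessary and sufficient condition}

By Lemma~\ref{lem:ext}, every proper metric space coarsely equivalent to $\sX$ admits a continuous coarse equivalence to $\sX$.

\begin{cor}\label{cor:iff}
Let $\sX$ be unbounded and as in Theorem~\ref{thm:main}. Let $c\colon\sX'\to\sX$ be a continuous coarse equivalence, where $\sX'$ is a proper metric space with a discretization $X'$. Then \eqref{eq:unit} is the unit of an asymptotic adjunction $\fC_{\sX'}\asadj\fM_{X'}$ if and only if $\sX'$ has no nonempty compact open subset and $c^*\colon K_*(C_0(\sX))\to K_*(C_0(\sX'))$ is bijective.
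\end{cor}

\begin{proof}
After multiplying $\sX$ by the Hilbert cube, we may assume that $c$ is the inclusion of a closed subspace. By Tietze's theorem, the discretization of $\sX'$ extends to one of $\sX$ with the same points and a larger $\Delta$. The two units are then related by $\eta'=\fM_{X'}c^*\circ\eta$.

Suppose that $\eta'$ is a unit. By Theorem~\ref{thm:iso}, composition with $c^*$ is an isomorphism $[[C_0(\sX'),\Id,B]]\to[[C_0(\sX),\Id,B]]$ for every $B$. By the Yoneda lemma, $c^*$ is invertible in the category with these morphism sets, so it is bijective on $K$-theory. Also $[[C_0(\sX'),\Id,C_0(\sX')]]$ is a group. This is impossible if $C_0(\sX')$ contains a nonzero projection.

Conversely, suppose that the two conditions hold. Then both one-point compactifications are connected, and $c^*$ is a $KK$-equivalence by the universal coefficient theorem \cite{RS}. By the results recalled above, it has a homotopy inverse $\kappa\colon C_0(\sX')\to\fA\K C_0(\sX)$. Compose asymptotic homomorphisms as in \cite{CH}, slowing down $\kappa$ and the homotopy from $\kappa c^*$ to the corner embedding. An equicontinuous representative of $\psi$ is flat uniformly on compact subsets of $C_0(\sX)$. So we can arrange that $\psi'=c^*\psi\kappa$ is flat and that $\psi\kappa c^*$ is flatly homotopic to $\psi$. Then $\psi'$ is homotopic to the corner embedding, and $\gamma_{\psi'}=\gamma_{\psi\kappa c^*}\simeq\gamma_\psi$ by \eqref{eq:gamma}. Both triangle identities follow.
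\end{proof}

\section{A counterexample for pairs}\label{sec:counter}

In this section we show that the main theorem has no analogue for arbitrary uniformly contractible pairs. Let $\ell\colon[0,\infty)\to[0,\infty)$ be piecewise linear with slopes $\pm1$ and $\ell(0)=0$, and with successive local extrema $4,1,9,2,16,3,\dots$. Thus $\ell$ has a local minimum $n$ at a point $x_n$, between local maxima larger than $n^2$ at points $x_n^\pm$. Put
\[
\sX=\R^2,\qquad \sX_0=\{(x,y):x\ge0,\ |y|=\ell(x)\}.
\]
Since $\ell\to\infty$, the obvious parametrization $\R\to\sX_0$ is both a homeomorphism and a coarse equivalence. In particular $\sX_0$ is uniformly contractible.

\begin{thm}\label{thm:counter}
For any discretization of this pair, there is no good endofunctor $L$ with $L\asadj\fN_{X,X_0}$.
\end{thm}

The idea is that a natural homotopy can increase the distance from $\sX_0$ only linearly. On the other hand, the segment $\mathsf I_n=\{x_n\}\times(-n,n)$ can be deformed into $\sX_0$ only through points at distance of order $n^2$ from $\sX_0$.

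\begin{proof}
Write $\fM=\fM_X$, $\fN=\fN_{X,X_0}$ and $D=C_0(\sX,\sX_0)$. Suppose that $\eta'$ and $\varepsilon$ define an adjunction, and let $\Theta$ be a homotopy from $\fN\alpha\iota_{00}$ to $\gamma=\fN\varepsilon\circ\eta'\fN$. Let $p\in\fN D$ be the projection given by \eqref{eq:unit} for $b=1$, and $P^0\in\fM D$ the matrix displayed there.

View $p$ as a $*$-homomorphism $\mathbb C\to\fN D$, and lift $\eta'\mathbb C(1)$ to $\tilde\eta\in\fM L\mathbb C$. By naturality, $P^1=\fM(\varepsilon D\circ Lp)(\tilde\eta)$ lifts $\gamma(p)$. The restriction of $p$ to the bounded set $\mathsf I_n$ is zero. So, again by naturality,
\begin{equation}\label{eq:zero}
P^1|_{\mathsf I_n}=0\qquad\text{for all }n.
\end{equation}

Let $\mathsf E=\{(z,z'):d(z,z')\le1\}$, with projections $\pi_1,\pi_2$ onto $\sX$. The class $v\in\fN C_0(\mathsf E)$ of $\mat_{a,b}\beta_a(z)\beta_b(z')$ is a partial isometry, and $\pi_1^*p=v(\pi_2^*p)v^*$. Lift $\Theta(p)$ to a self-adjoint contraction $P\in\fM\fA\K ID$, and $\Theta(v)$ to a contraction $V$. Denote the endpoints of $P$ by $P_0$ and $P_1$. Let $\Pi_r$ be the diagonal projection onto $\{a\in X:d(a,\sX_0)>r\}$, and put $\delta=1/100$. The elements
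\[
P^2-P,\qquad \pi_1^*P-V(\pi_2^*P)V^*,\qquad P_0-\fM\alpha\iota_{00}(P^0),\qquad P_1-P^1
\]
vanish in the quotient. Choose $r_0$ so that their products with $\Pi_{r_0}$, on either side, have norm at most $\delta$. Choose $R$ so that $P$ and $V$ are within $\delta$ of matrices of propagation at most $R$.

\textbf{Claim.} Let $\mathsf K_k=\{z:d(z,\sX_0)\le k\}$ and $a_k(r)=\norm{\Pi_rP|_{\mathsf K_k}}$. Then $a_k(r_0+2Rk)\le3\delta$ for all integers $k\ge0$.

We have $a_0=0$. Both $\Pi_{r+R}V(1-\Pi_r)$ and $\Pi_{r+R}P(1-\Pi_r)$ have norm at most $\delta$. The map $\pi_1$ takes $\mathsf E\cap(\mathsf K_{k+1}\times\mathsf K_k)$ onto $\mathsf K_{k+1}$, and $\fM\fA\K I$ preserves injections. Hence, for $r\ge r_0$,
\[
a_{k+1}(r+R)\le a_k(r)+2\delta,\qquad a_k(r+R)\le a_k(r)^2+2\delta.
\]
So $a_k(r)\le3\delta$ implies $a_{k+1}(r+2R)\le25\delta^2+2\delta\le3\delta$. This proves the claim.

Let $n$ be large. Put $E=P|_{\mathsf I_n}$ and $\Pi=\Pi_{r_0+2Rn}$. Since $\mathsf I_n\subset\mathsf K_n$, we have $\norm{\Pi E}\le3\delta$. Define $\theta(x,y)=-e^{2\pi iy/n}$ on the rectangle $[x_n^-,x_n^+]\times[-n/2,n/2]$, and $\theta=1$ elsewhere. Let $u=\diag_a\theta(a)$. The rectangle is at distance at least $n/3$ from $\sX_0$, so $u-1=\Pi_{r_0}(u-1)$. Its vertical sides are at distance at least $n^2/2$ from $\sX_0$, and $\theta$ is $2\pi/n$-Lipschitz along segments which avoid them.

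Compressing the approximant of $P$ by $1-\Pi$, we find $E'$ of propagation at most $R$ with $\norm{E-E'}\le7\delta$. It is supported within $r_0+2Rn$ of $\sX_0$, hence far from the vertical sides. By \eqref{eq:norm}, $\norm{[u,E']}=O(1/n)$, and so $\norm{[u,E]}\le15\delta$.

Put $T=1+E(u-1)$ and $T'=1+E(u^*-1)$. Then
\[
TT'-1=E[u,E](u^*-1)+(E^2-E)(u-1)(u^*-1)
\]
has norm at most $34\delta$, and so has $T'T-1$. Thus $T$ is invertible and $\norm{T^{-1}}<5$. As $u-1$ has finite rank, $T$ defines an invertible element of $1+\fA\K IC_0(\mathsf I_n)$. At large times, its two endpoints therefore have the same class in $K_1(C_0(\mathsf I_n))=\mathbb Z$.

By \eqref{eq:zero}, one endpoint is within $2\delta$ of $1$ and has class zero. The other is within $2\delta$ of the loop $z\mapsto1+P^0(z)(u-1)$, and has the same class as this loop. The determinant of the loop is $\sum_a\beta_a(z)^2\theta(a)=\theta(z)+O(1/n)$, which winds once around zero. This is a contradiction.
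\end{proof}

\section{The deformation theorem}\label{sec:tech}

It remains to prove Theorem~\ref{thm:tech}. In this section $X$ is a connected graph of bounded degree with its path metric, and $f$ is a coarse embedding of $X$ into Hilbert space. Without Yu's property~A there need not be slowly varying partitions of unity with uniformly bounded supports. We use instead partitions of a finite set into pieces of much smaller \emph{cardinality}, and argue by induction. The construction is arranged so that the errors of successive steps do not add up.

\subsection{Cutting finite sets}

\begin{lem}\label{lem:cut}
For every $\delta>0$ there is an integer $N(\delta)$ with the following property. Let $F\subset X$ be finite with $|F|\ge N(\delta)$, and let $\mathcal P$ be the set of its nonempty subsets of cardinality at most $\delta|F|$. Then there are unit vectors $\xi(x)\in l_2(\mathcal P)$, $x\in F$, such that $\xi(x)$ is supported on sets containing $x$, and $\norm{\xi(x)-\xi(y)}\le\delta$ for adjacent $x,y\in F$.
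\end{lem}

\begin{proof}
A finite subset of Hilbert space embeds isometrically into $L^1$. Hence there are $c_A\ge0$ with
\[
\norm{f(x)-f(y)}=\sum_{A\subset F}c_A|1_A(x)-1_A(y)|\qquad(x,y\in F).
\]
Let $a>0$. Select each $A$ independently with probability $1-e^{-ac_A}$, and take the partition of $F$ generated by the selected sets. Two points $x,y$ lie in the same part with probability $e^{-a\norm{f(x)-f(y)}}$. Let $\nu(P)$ be the probability that $P$ is a part, and put $\xi'(x)_P=1_P(x)\nu(P)^{1/2}$. Then
\[
\langle\xi'(x),\xi'(y)\rangle=e^{-a\norm{f(x)-f(y)}},\qquad \sum_P|P|\,\xi'(x)_P^2=\sum_{y\in F}e^{-a\norm{f(x)-f(y)}}.
\]
Fix $a$, independently of $F$, so that $\norm{\xi'(x)-\xi'(y)}\le\delta/2$ for adjacent points. Since $f$ is a coarse embedding and the degree is bounded, the last sum is $o(|F|)$ as $|F|\to\infty$, uniformly in $x$ and $F$. So the component of $\xi'(x)$ on sets of cardinality greater than $\delta|F|$ tends uniformly to zero. Discard it and normalize.
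\end{proof}

\subsection{Proof of the deformation theorem}

For $l\ge0$ let $C_l$ bound the cardinalities of the closed balls of radius $(l+1)^2$. For $l,k\ge1$ put
\[
\delta_l=\frac1{2lC_0C_l},\qquad r_k=\max_{1\le l\le k}\max\bigl(N(\delta_l),\,3(l+1)^2\bigr).
\]
We argue by strong induction on $|F|$. Choose an integer $n\ge\max(2,\operatorname{diam}F)$, and let $F_l$ be the closed $(l+1)^2$-neighborhood of $F$.

\textbf{Step 1: the pieces.} For $1\le l\le n$ we define a finite family $I_l$ of subsets of $F_l$, called pieces of level $l$, and unit vectors $\xi^l(x)\in l_2(I_l)$ for $x\in F_l$.
\begin{itemize}
\item If $l<n$ and $|F_l|\ge N(\delta_l)$, take those given by Lemma~\ref{lem:cut} for $F_l$ and $\delta_l$. Call these pieces \emph{inductive}. The closed $1$-neighborhood $P^+$ of such a piece $P$ has at most $C_0\delta_lC_l|F|<|F|$ points.
\item If $l<n$ and $|F_l|<N(\delta_l)$, the pieces are the connected components of $F_l$. If $l=n$, the only piece is $F_n$. In both cases $\xi^l(x)$ is the basis vector of the piece containing $x$. Call these pieces \emph{terminal}. They have diameter less than $r_l$.
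\end{itemize}
In all cases $\xi^l(x)$ is supported on pieces containing $x$, and $\norm{\xi^l(x)-\xi^l(y)}\le1/l$ for adjacent $x,y\in F_l$. Put $\xi^l(x)=0$ for $x\notin F_l$.

Let $I$ be the disjoint union of the $I_l$. For an inductive piece $P$, let $\Lambda_P,p,\zeta^P,U^P_s$ be the data of the theorem for $P^+$. For a terminal piece $P$, let $\Lambda_P$ be a single index which $p$ sends to a point of $P$, let $\zeta^P$ be its basis vector, and let $U^P_s=1$. Put $\Lambda=\bigsqcup_{P\in I}\Lambda_P$, and identify $l_2(I)$ with the span of the $\zeta^P$ in $l_2(\Lambda)$. Let $\zeta$ be the vector of the piece of level $n$.

The first half of our path is $\bigoplus_PU^P_s(x)$. It satisfies (i) and (iii), and ends at $U(x)=\bigoplus_PU^P_1(x)$.

\textbf{Step 2: the second half.} Let $R_l(\theta)$ be the rotation of the $(l,l+1)$ coordinate plane of $\mathbb C^n$ for which $R_l(\pi/2)\one_{l+1}=\one_l$. For $\sigma\in[1,n]$ put
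\[
O_\sigma=R_1(\theta_1)\cdots R_{n-1}(\theta_{n-1}),\qquad\theta_l=\tfrac\pi2\cl(l+1-\sigma).
\]
Then $O_n=1$ and $O_1\one_n=\one_1$. The path $O_\sigma$ is $\frac\pi2$-Lipschitz, and $O_\sigma-1$ is supported on the indices $l>\sigma-1$. If $k<n$, the rows of $O_\sigma$ with index greater than $k$ agree with those of $O_{\max(k,\sigma)}$.

Define $\Xi(x)\colon\mathbb C^n\to l_2(I)$ by $\one_l\mapsto\xi^l(x)$. For $\lambda\in[1,n]$ put
\[
\sigma(x)=\min\bigl(n,\max(\lambda,\sqrt{1+d(x,F)})\bigr),\qquad u_\lambda(x)=1+\Xi(x)(O_{\sigma(x)}-1)\Xi(x)^*.
\]
If $\sigma(x)<n$ and $l>\sigma(x)-1$, then $1+d(x,F)<(l+1)^2$, so $x$ and all its neighbors lie in $F_l$. In particular $u_\lambda(x)$ is unitary. The second half of the path is $U(x)u_\lambda(x)$, with $\lambda$ decreasing from $n$ to $1$.

We have $u_n=1$, and $u_\lambda(x)=1$ if $d(x,F)\ge n^2$. This gives (i). For $x\in F$ we have $U(x)u_1(x)\zeta=U(x)\xi^1(x)$. This is a linear combination of vectors $U^P_1(x)\zeta^P$ with $x\in P\in I_1$, which gives (ii).

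\textbf{Step 3: the estimate.} Fix adjacent $x,y$ and $k\ge1$, and write $u=u_\lambda$ and $\Pi=\Pi_k(x)$. Let $\Pi'$ be the projection onto the span of the $\zeta^P$ of level greater than $k$. We first show that
\begin{equation}\label{eq:tail}
\norm{\Pi'(u(x)-u(y))}\le5/k.
\end{equation}
We may assume that $k<n$. The left-hand side does not change if we replace $\sigma$ with $\max(k,\sigma)$, which is $1/(2k)$-Lipschitz. After that, only levels $l\ge k$ with $x,y\in F_l$ occur. On these, $\Xi(x)-\Xi(y)$ has norm at most $1/k$, since different levels are orthogonal. So the left-hand side is at most $4/k+\pi/(4k)$, which proves \eqref{eq:tail}.

Let $L$ be the span of those $\zeta^P$ for which $P$ contains $x$ or $y$. Both $u(x)$ and $u(y)$ preserve $L$ and are the identity on $L^\perp$. Consider such a piece $P$. If it is inductive, then $x,y\in P^+$, so $\Pi U(x)\zeta^P=\Pi U(y)\zeta^P=0$ by (ii). If it is terminal, then $U(x)\zeta^P=U(y)\zeta^P=\zeta^P$, and $\Pi\zeta^P=0$ unless the level of $P$ exceeds $k$. Now write
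\[
\Pi\bigl(U(x)u(x)-U(y)u(y)\bigr)=\Pi U(x)\bigl(u(x)-u(y)\bigr)+\Pi\bigl(U(x)-U(y)\bigr)u(y).
\]
The first term vanishes on $L^\perp$ and takes values in the summands of the terminal pieces. Its norm is at most $5/k$ by \eqref{eq:tail}. The second term vanishes on $L$ and takes values in the summands of the inductive pieces. Its norm is at most $5/k$ by the induction hypothesis. The two terms have orthogonal initial spaces and orthogonal ranges, so the norm of their sum is the larger of their norms. This proves (iii) and completes the proof of Theorem~\ref{thm:tech}.\qed

\end{document}
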